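\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\mE}{\mathbb E}
\newcommand{\mF}{\mathbb F}
\newcommand{\mP}{\mathbb P}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mT}{\mathbb T}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\opt}{opt}

\begin{document}

\title[Gowers norms on high rank varieties]{The inverse theorem for the Gowers norms on high rank varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

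\begin{abstract}
Let $X$ be a high rank subvariety of a vector space $V$ over $\mF_p$. We show that a bounded function on $X$ with large Gowers norm relative to $X$ correlates on $X$ with a polynomial phase on $V$. Up to an arbitrarily small error, the bound on the correlation is the optimal bound for vector spaces, so it does not depend on the codimension. This holds for every order, degree and characteristic. In high characteristic it suffices that the rank be polynomial in the codimension. As applications we prove a splining theorem for maps which vanish on only a small proportion of the cubes in $X$, and a regularity lemma for the Gowers norms which, in high characteristic, has quasipolynomial bounds on the codimension.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. Let $V$ be a finite dimensional vector space over $\mF_p$ and $H$ an abelian group. For $f:V\to H$ put $\partial_hf(x)=f(x+h)-f(x)$. We call $f$ a {\em polynomial of degree $<m$} if
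\[
f_m(x|\bar h):=\partial_{h_1}\cdots\partial_{h_m}f(x)
\]
vanishes on every $m$-cube $(x|\bar h)\in V\times V^m$. This condition is stable in two ways. First, if $f_m$ vanishes on almost all cubes then $f$ is close to a polynomial \cite{akklr}. The second statement is much deeper. If $f$ takes values in $\mT=\mathbb R/\mZ$ and the average of $e(f_m)=\exp(2\pi if_m)$ is merely bounded away from zero, then $e(f)$ correlates with a polynomial phase. This is the inverse theorem for the Gowers norms \cite{btz,tz1,tz2}.

With a view to the quantitative theory of these norms, Kazhdan and Ziegler \cite{kz} proved a form of the first statement on varieties $X\subset V$ of high rank, with constants independent of the codimension of $X$. In this paper we prove the second statement on such varieties. We show that it holds on $X$ with the same bounds as on a vector space.

\begin{remark}
One can always extend a function by zero and apply the inverse theorem on $V$. On a variety of codimension $L$ this gives a correlation which is at best exponentially small in $L$. When the inverse theorem is applied repeatedly, on smaller and smaller varieties, such a loss produces bounds of tower type.
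\end{remark}

Some cases were known. If all the equations of $X$ have degree large compared with $m$, then $X$ is a pseudorandom set, and a bound independent of $L$ follows from the dense model theorem \cite{gt-lin,dk}. This method does not apply if an equation has degree $<m$, since the cubes of $X$ are then not counted as in a random set. Prendiville \cite{pr} treated the first such case, the norm $U_3$ on quadratic varieties in odd characteristic. Sun \cite{sun} proved an inverse theorem on spheres in a different regime, where the dimension is fixed and $p\to\infty$. For fixed $p$ and $m\ge4$ we know of no earlier bound independent of $L$, even on intersections of quadrics.

\subsection{Definitions and statement of results}
All vector spaces are finite dimensional over $\mF_p$. Cubes see only the additive structure, so other finite fields are covered by restriction of scalars. Polynomials are $\mT$-valued unless we say otherwise. We identify $\mF_p$ with $\frac1p\mZ/\mZ$ and call $\mF_p$-valued polynomials {\em classical}. A complex valued function is {\em bounded} if $|f|\le1$.

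\begin{definition}[Norms on a subset]
For nonempty $X\subset V$ let $C_m(X)$ be the set of cubes $(x|\bar h)$ whose vertices $x+\omega\cdot\bar h$, $\omega\in\{0,1\}^m$, all lie in $X$. For $f:X\to\mathbb C$ put
\begin{align*}
\|f\|_{U_m(X)}^{2^m}&=\mE_{(x|\bar h)\in C_m(X)}\prod_\omega f^\omega(x+\omega\cdot\bar h),\\
\|f\|_{u_m(X)}&=\max_P|\mE_{x\in X}f(x)e(-P(x))|.
\end{align*}
Here $f^\omega$ is $f$ or $\bar f$ according to the parity of $\sum\omega_i$, and $P$ ranges over the polynomials of degree $<m$ on $V$.
\end{definition}

Thus $\|f\|_{U_m(X)}=\|f1_X\|_{U_m(V)}/\|1_X\|_{U_m(V)}$. For $0<\delta\le1$ let $c_m(\delta)$ be the infimum of $\|f\|_{u_m(V)}$ over all vector spaces $V$ and all bounded $f$ with $\|f\|_{U_m(V)}\ge\delta$. Clearly $c_m(\delta)\le\delta$. The following is known.
\begin{itemize}
\item $c_m(\delta)>0$ for all $p$ and $m$ (Tao and Ziegler \cite{tz2}).
\item $\log(1/c_m(\delta))\ll\log^{O(1)}(2/\delta)$ if $p\ge m$ (Mili\'cevi\'c \cite{m-inv}).
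\item $c_m(\delta)\ge(\delta/2)^{O(1)}$ if $m\le4$ (Gowers, Green, Manners and Tao \cite{ggmt} for $m=3$, Green and Peluse \cite{gp} for $m=4$).
\end{itemize}
The last two results are used only to make our bounds explicit.

\begin{definition}[Rank]
For $Q$ of degree $\le j$, the expression $\tilde Q(h_1,\dots,h_j)=\partial_{h_1}\cdots\partial_{h_j}Q$ is a symmetric $\mF_p$-valued multilinear form. The {\em partition rank} of a multilinear form is the least number of summands needed to write it as a sum of products of two multilinear forms in complementary nonempty sets of variables. It is infinite for a nonzero linear form.

A {\em variety of degree $\le D$, codimension $L$ and rank $\ge r$} is the zero set of $L$ classical polynomials of degrees between $1$ and $D$ such that, for each $j$, every nontrivial linear combination of the $j$-linear forms of those of degree $j$ has partition rank $\ge r$.
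\end{definition}

For $p>D$, high rank in the sense of \cite{kz} implies high rank in this sense.

Implied constants depend only on $p,m,D$. For $t\ge2$ put
\[
\phi(t)=\max\Big(t^2,\ \max_{k\le m}\log_p\big(1/c_k(p^{-t})\big)\Big).
\]
We write $t^*$ for the value at $t$ of an $O(1)$-fold iterate of $\phi$. The number of iterations may change from one occurrence to the next. In a hypothesis such as $T\ge t^*$ or $T\ge t^{O(1)}$ the implied constant is taken sufficiently large. By the bounds above,
\begin{equation}\label{poly}
t^*\le t^{O(1)}\qquad\text{if $p\ge m$ or $m\le4$.}
\end{equation}

Our main result is the following.

\begin{theorem}[Inverse theorem on $X$]\label{main}
Let $m,D\ge1$, $L\ge0$ and $0<\ep<1$. Let $X\subset V$ be a variety of degree $\le D$, codimension $L$ and rank $\ge(L+\log_p(1/\ep)+2)^*$. Then for every bounded $f$ on $X$ and every $0<\delta\le1$,
\begin{equation}\label{inv}
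\|f\|_{U_m(X)}\ge\delta+\ep\quad\Longrightarrow\quad\|f\|_{u_m(X)}\ge c_m(\delta)-\ep.
\end{equation}
\end{theorem}

\begin{remark}
The function $c_m$ is best possible here: consider functions on $X\times V'$ which depend only on the vector space $V'$. By \eqref{poly} the required rank is polynomial in $L+\log(1/\ep)$ if $p\ge m$ or $m\le4$. In the other cases it is only as explicit as the bounds for $c_m$.
\end{remark}

Next we consider maps with values in a vector space $H$ of arbitrary dimension. Let $a_m(\delta)$ be the largest number with the following property. For all $V$ and $H$, any $f:V\to H$ for which $f_m$ vanishes on a proportion $\ge\delta$ of the cubes agrees with a polynomial of degree $<m$ on a proportion $\ge a_m(\delta)$ of $V$. For $p>m$, Gowers and Mili\'cevi\'c \cite{gm} proved that $a_m(\delta)>0$.

\begin{theorem}[Splining at large distances]\label{spline}
Let $p>m\ge2$, $0<\delta\le1/2$ and $a=a_m(\delta)$. Let $X$ be a variety of degree $\le D$, codimension $L$ and rank $\ge(L+\log_p(1/\delta a)+2)^{O(1)}$. Let $H$ be a vector space and $f:X\to H$ a map such that $f_m$ vanishes on a proportion $\ge2\delta$ of $C_m(X)$. Then $f$ agrees with a polynomial $V\to H$ of degree $<m$ on a proportion $\ge(a/4)^{(2p)^m}$ of $X$.
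\end{theorem}

At the other extreme we obtain an extension theorem. Results of this kind for functions with values in the field, under conditions on the field, are due to Kazhdan and Ziegler \cite{kz2}.

\begin{corollary}\label{extension}
Let $m\ge2$, and let $X$ have degree $\le D$, codimension $L$ and rank $\ge(L+2)^*$. Let $H$ be an abelian group, and assume that $H$ is divisible or that $p\ge m$. Then every $f:X\to H$ with $f_m\equiv0$ on $C_m(X)$ extends to a polynomial $V\to H$ of degree $<m$.
\end{corollary}

We prove Theorem \ref{main} in a relative form (Theorem \ref{sections}) which can be iterated. This leads to our last result.

\begin{theorem}[Regularity lemma]\label{regularity}
Let $m\ge2$, $0<\ep<1/2$ and $f:V\to[0,1]$. There is a partition of $V$ into cells $X$, each the zero set of at most $M=(1/c_m(\ep/2))^*$ polynomials of degree $<m$, such that the cells with
\[
\|f-\mE_Xf\|_{U_m(X)}>\ep
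\]
cover at most $\ep|V|$ points. Moreover \eqref{inv} holds on every cell, for all bounded functions. In particular
\[
M\le\exp\big(\log^{O(1)}(2/\ep)\big)\ \text{ if }p\ge m,\qquad M\le\ep^{-O(1)}\ \text{ if }m\le4.
\]
\end{theorem}

\begin{remark}
The polynomials depend on the cell. If one insists on the same polynomials for all cells, as in the usual arithmetic regularity lemma, then bounds of tower type are necessary already for $m=2$ \cite{green}. For $m=2$ Theorem \ref{regularity} is a standard energy increment argument. For $m=3$ see the related arguments in \cite{gt-r4,pr}.
\end{remark}

We now describe the proof of Theorem \ref{main}. A random affine subspace $W\subset X$ of large dimension sees the same cube averages as $X$ (Section \ref{s-count}). So with positive probability $f|_W$ has correlation $c_m(\delta)$ with a polynomial $Q$ on $W$. We have to replace $Q$ by a polynomial on $V$ without losing correlation.

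The inverse theorem on $V$ gives a list of global polynomials, one of which differs from $Q$ on $W$ by a polynomial of low rank. This difference is a function of a few polynomials of smaller degree (Section \ref{s-rank}). We regard these as new unknowns and induct on the degree. For the induction we consider the problem of maximizing $\mE_xF(x,Q_1(x),\dots,Q_n(x))$ over tuples of polynomials, and show that its value on $W$ rarely exceeds its value on $X$ by much (Proposition \ref{transfer}). The loss in the inverse theorem on $V$ affects only the number and size of the problems to be considered. It is paid for by the rank and not by the correlation.

\section{Polynomials of low rank}\label{s-rank}

For $a\in\mF_p$ let $|a|$ be its representative in $\{0,\dots,p-1\}$. By \cite[Lemma 1.7]{tz2}, the polynomials of degree $\le d$ on $\mF_p^n$ are exactly the sums of a constant and an integer combination of the functions
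\begin{equation}\label{monomials}
p^{-j-1}\prod_i|x_i|^{\alpha_i},\qquad j\ge0,\quad0\le\alpha_i<p,\quad0<\sum_i\alpha_i\le d-j(p-1).
\end{equation}
Put $\mT_d=p^{-\lceil d/(p-1)\rceil}\mZ/\mZ$ for $d\ge1$ and $\mT_d=0$ for $d\le0$. Let $\cP_d(V)$ be the group of $\mT_d$-valued polynomials of degree $\le d$; it is zero for $d\le0$. By \eqref{monomials}, every polynomial of degree $\le d$ is a constant plus an element of $\cP_d(V)$, and
\begin{equation}\label{roots}
p\,\cP_d(V)=\cP_{d-p+1}(V).
\end{equation}
For $S$ of degree $\le d$ we have $\|e(S)\|_{U_d(V)}^{2^d}=\mE\,e(\tilde S)$. We use the following theorem.

\begin{theorem}[Janzer \cite{janzer}, Mili\'cevi\'c \cite{m-rank}]\label{prank}
If $r\ge2$ and a $d$-linear form $\tau$ over $\mF_p$, $d\ge2$, satisfies $\mE\,e(\tau)\ge p^{-r}$, then $\tau$ has partition rank at most $r^{O_{p,d}(1)}$.
\end{theorem}

\begin{definition}
A {\em template of degree $d$} is a map $\Gamma:\mT_{d_1}\times\dots\times\mT_{d_n}\to\mT_d$, with given integers $d_i<d$, such that $\Gamma(R_1,\dots,R_n)\in\cP_d(V)$ for every $V$ and all $R_i\in\cP_{d_i}(V)$.
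\end{definition}

\begin{proposition}\label{template}
Let $1\le d<m$ and $r\ge2$. There is a set of at most $p^{r^{O(1)}}$ templates of degree $d$, each in at most $r^{O(1)}$ variables, with the following property. For every vector space $W$, every $S\in\cP_d(W)$ with $\|e(S)\|_{U_d(W)}\ge p^{-r}$ equals $\Gamma(R_1,\dots,R_n)$ for some $\Gamma$ in this set and some $R_i\in\cP_{d_i}(W)$.
\end{proposition}

For $d=1$ the polynomial $S$ is constant. For $2\le d<p$ the proposition follows from Theorem \ref{prank} on writing $S=\tilde S(x,\dots,x)/d!+R_0$ with $\deg R_0<d$. The rest of the section proves it for all $p$ and $d\ge2$. The use of binomial coefficients and symmetric powers follows Tao and Ziegler \cite{tz2}, who proved a qualitative statement of this type.

We identify $\mQ_p/\mZ_p$ with the $p$-power torsion of $\mT$. Let $\nu$ be the valuation on $\mQ_p$ with $\nu(p)=p-1$, so that $\nu(n!)\le n-1$ for $n\ge1$. For $w\ge1$ let $\cR_w$ be the group of functions $R:V\to\mQ_p$ such that
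\[
\nu(\partial_{h_1}\cdots\partial_{h_k}R(x))\ge\max(k,1)-w\qquad\text{for all }k\ge0,\ x,\ h_1,\dots,h_k.
\]
It is immediate that $R/p^{b+1}\bmod\mZ_p$ lies in $\cP_{w+b(p-1)}(V)$ for $R\in\cR_w$ and $b\ge0$.

\begin{lemma}\label{ring}
{\rm(1)} Every $P\in\cP_{w+b(p-1)}(V)$ has the form $R/p^{b+1}$ with $R\in\cR_w$. If $w=1$ and $b=0$ we can take $R=|P|$.

{\rm(2)} If $R_i\in\cR_{w_i}$ and $w=\sum\beta_iw_i\ge1$, then $\prod_i\binom{R_i}{\beta_i}\in\cR_w$.
\end{lemma}

\begin{proof}
(1) By \eqref{roots} there are $P_i\in\cP_{w+i(p-1)}(V)$, $i\in\mZ$, with $P_b=P$ and $pP_{i+1}=P_i$. In the special case take $P_i=|P|/p^{i+1}$. There is a unique $R:V\to\mQ_p$ with $R/p^{i+1}\equiv P_i$ for all $i$. Given $k$, let $i$ be the largest integer with $w+i(p-1)<\max(k,1)$. The $k$-th differences of $P_i$ vanish, so those of $R$ have valuation at least $(i+1)(p-1)\ge\max(k,1)-w$.

(2) For $I\subset[k]$ write $\partial_I=\prod_{l\in I}\partial_{h_l}$, so that $R_i(x+\sum_{l\in J}h_l)=\sum_{I\subset J}\partial_IR_i(x)$. By Vandermonde's identity and M\"obius inversion, $\partial_{[k]}$ of the product is the sum of the terms
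\[
\prod_{i,I}\binom{\partial_IR_i(x)}{n_{i,I}}
\]
for which $\sum_In_{i,I}=\beta_i$ and the sets $I$ with some $n_{i,I}>0$ cover $[k]$. If $\nu(y)\ge1-w_i$ and $n\ge1$, then
\begin{equation}\label{binom}
\nu\binom yn\ge\nu(y)+(n-1)(1-w_i)-\nu(n!)\ge\nu(y)-(n-1)w_i.
\end{equation}
So a factor with $n_{i,I}>0$ has valuation at least $\max(|I|,1)-n_{i,I}w_i$. Summing, each term has valuation at least $\max(k,1)-w$.
\end{proof}

Given weights $1\le w_i<d$, put $b_i=0$ if $w_i=1$ and $b_i=\lfloor\frac{d-1-w_i}{p-1}\rfloor$ otherwise. Put $d_i=w_i+b_i(p-1)<d$ and $e_j=d-j(p-1)$. A {\em basic term} is an expression
\[
\Theta(y)=p^{-j-1}\prod_i\binom{y_i}{\beta_i},\qquad j\ge0,\quad\sum_i\beta_iw_i=e_j\ge1,
\]
in which the product is not a single variable $y_i$ of weight $\ge2$. For $z_i\in\mT_{d_i}$ let $\{z_i\}\in[0,1)$ be its representative. Put $\Gamma_\Theta(z)=\Theta(y)\bmod\mZ_p$, where $y_i=p^{b_i+1}\{z_i\}$.

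\begin{lemma}\label{basic}
On the set where $\nu(y_l)\ge1-w_l$ for all $l$, the value $\Theta(y)\bmod\mZ_p$ depends on a variable $y_i$ of weight $\ge2$ only modulo $p^{b_i+1}\mZ_p$. The map $\Gamma_\Theta$ is a template of degree $d$.
\end{lemma}

\begin{proof}
Add $u\in p^{b_i+1}\mZ_p$ to $y_i$, and note that $\nu(u)\ge d-w_i$. The product changes by a sum over $n\ge1$ of $\binom un$ times a product of binomials of total weight $e_j-nw_i$. We have $\nu\binom un\ge\nu(u)-(n-1)$. By \eqref{binom} the cofactor has valuation at least $nw_i-e_j$, with strict inequality unless it is an empty product. So the $n$-th summand has valuation at least $j(p-1)+(n-1)(w_i-1)$, and strictly more if $n=1$. Hence it lies in $p^{j+1}\mZ_p$, which proves the first claim.

Given $z_i\in\cP_{d_i}(V)$, choose $R_i\in\cR_{w_i}$ by Lemma \ref{ring}(1), with $R_i=|z_i|$ if $w_i=1$. By the first claim $\Gamma_\Theta(z)=\Theta(R)$, which lies in $\cP_d(V)$ by Lemma \ref{ring}(2).
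\end{proof}

Let $\sigma_1,\dots,\sigma_n$ be symmetric multilinear forms of orders $w_i\ge1$. A {\em monomial} on a finite set $J$ is a partition of $J$ in which each block $I$ carries a label $i$ with $w_i=|I|$. Its value is the product of the forms $\sigma_i(h_I)$ over the blocks. If $\sum\beta_iw_i=d$, let $\sigma^{[\beta]}$ be the sum of the values of the monomials on $[d]$ with exactly $\beta_i$ blocks labelled $i$ for every $i$. We prove the next proposition in the appendix.

\begin{proposition}\label{symmetric}
Let $\tau$ be a symmetric $d$-linear form over $\mF_p$ of partition rank $\le r$, where $d,r\ge2$. There are $r^{O_d(1)}$ symmetric forms $\sigma_i$ of orders $<d$ such that $\tau$ is a linear combination of the forms $\sigma^{[\beta]}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{template}]
For $e_j\ge1$ let $\tau_j$ be the $e_j$-linear form of $p^jS\in\cP_{e_j}(W)$.

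We first show that $\tau_j$ has partition rank $r^{O(1)}$ whenever $e_j\ge2$. For $j=0$ this is Theorem \ref{prank}. Assume it for $j$, and let $e_{j+1}\ge2$. The identity $(1+\partial_h)^p=1$ and \eqref{roots} give
\[
\tau_{j+1}(h,h_2,\dots)=-\tau_j(h,\dots,h,h_2,\dots),
\]
where $h$ occurs $p$ times. Expand $\tau_j$ by Proposition \ref{symmetric}, and let $\mZ/p\mZ$ rotate the first $p$ variables. Free orbits of monomials contribute zero. In a fixed monomial these $p$ variables either lie in one block, or form $p$ singletons with a common label. In both cases the factor involving $h$ is linear in $h$, by the binomial theorem, and there is at least one other block. So each of the $r^{O(1)}$ fixed monomials contributes a form of partition rank $\le1$.

Apply Proposition \ref{symmetric} to every $\tau_j$ with $e_j\ge2$. Choose coordinates $W=\mF_p^s$ such that all linear forms which occur, including $\tau_j$ if $e_j=1$, depend only on the first $n_0\le r^{O(1)}$ coordinates. A symmetric form $\sigma_i$ of order $w_i$ is the reduction modulo $p$ of the $w_i$-th difference of an integer valued polynomial
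\[
N_i=\sum_{|\alpha|=w_i}c_\alpha\binom x\alpha
\]
on $\mZ^s$. Here $\binom x\alpha=\prod_l\binom{x_l}{\alpha_l}$, and $c_\alpha\in\{0,\dots,p-1\}$ is the value of $\sigma_i$ on basis vectors taken with multiplicities $\alpha$. The top difference of a rational polynomial equals its top derivative. So by the Leibniz rule the top difference of $\prod\binom{N_i}{\beta_i}$ reduces to $\sigma^{[\beta]}$.

Hence for each $j$ with $e_j\ge1$ there is a polynomial $F_j$ on $\mZ^s$ whose $e_j$-th difference reduces to $\tau_j$, and which is an integer valued polynomial of weighted degree $\le e_j$ in $x_1,\dots,x_{n_0}$ (of weight $1$) and the $N_i$ with $2\le w_i<e_j$. Expand it in products of binomials in these variables, and discard the products of weight $<e_j$. This does not change the $e_j$-th difference, and makes $F_j/p^{j+1}$ an integer combination of basic terms.

Pull $S$ back to $\mZ^s$ and write the Newton expansion
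\[
S-\sum_jF_j/p^{j+1}=\sum_\alpha u_\alpha\binom x\alpha,\qquad u_\alpha\in\mT.
\]
Multiplying the left side by $p^j$ gives a polynomial of degree $<e_j$ if $e_j\ge1$, and zero otherwise. So $p^ju_\alpha=0$ whenever $|\alpha|\ge e_j$. In particular $u_\alpha=0$ for $|\alpha|\ge d$. For $0<|\alpha|<d$ let $j$ be maximal with $|\alpha|<e_j$. Then $u_\alpha\in p^{-j-1}\mZ/\mZ$ and $|\alpha|+j(p-1)\le d-1$.

Now restrict to $\{0,\dots,p-1\}^s$, identified with $W$. By Lemma \ref{ring}, $\binom x\alpha\in\cR_{|\alpha|}$ for $\alpha\ne0$. So the right side is a constant $c$ plus some $z_0\in\cP_{d-1}(W)$. Also $z_i=N_i/p^{b_i+1}$ lies in $\cP_{d_i}(W)$. For the variables of weight $1$ let the $z_i$ be the first $n_0$ coordinates. By Lemma \ref{basic},
\[
S=c+z_0+\sum_\Theta n_\Theta\Gamma_\Theta(z),\qquad n_\Theta\in\mZ.
\]
Necessarily $c\in\mT_d$, so this is a template. It is determined by the weights, by $c$, and by $r^{O(1)}$ coefficients modulo $p^d$.
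\end{proof}

\section{Counting lemmas}\label{s-count}

Put $K=\max(m,D)$. For a family $g=(g_\omega)_{\omega\in\{0,1\}^k}$ of functions on $X$ write
\[
\langle g\rangle_X=\mE_{(x|\bar h)\in C_k(X)}\prod_\omega g_\omega(x+\omega\cdot\bar h).
\]

\begin{definition}
An {\em $\eta$-model} of $X\subset V$ is a random affine map $A$ from a fixed vector space $W$ to $V$, with image in $X$, such that
\[
|\mE_A\langle g\circ A\rangle_W-\langle g\rangle_X|\le\eta
\]
for all $1\le k\le K$ and all bounded $g_\omega$.
\end{definition}

The two vertices of a random element of $C_1(X)$ are independent and uniform in $X$. So for bounded $f$ the case $k=1$ gives
\begin{equation}\label{sampler}
|\mE_A\mE_W(f\circ A)-\mE_Xf|\le\eta,\qquad\mE_A|\mE_W(f\circ A)-\mE_Xf|^2\le4\eta.
\end{equation}

\begin{definition}
Let $\bar Q=(Q_1,\dots,Q_L)$ be polynomials on $V$ with given degree bounds $1\le D_i\le K$, whose values on $X$ lie in $\mF_p$. We say that $\bar Q$ is {\em $r$-regular on $X$} if, for each $j$, every nontrivial $\mF_p$-linear combination $Q$ of the functions $Q_i|_X$ with $D_i=j$ satisfies $\|e(Q)\|_{U_j(X)}\le p^{-r}$.
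\end{definition}

Let $W=\mF_p^s$ with $s\ge K$. Let $\Pi=\bigoplus_i\Pi_i$, where $\Pi_i$ is the space of classical polynomials of degree $\le D_i$ on $W$. Let $E\subset W$ be either empty or the cube $\{0,1\}^k\times\{0\}^{s-k}$. Let $J=\bigoplus J_i\subset\Pi$ consist of the tuples which vanish on $E$. The next lemma is a variant of the equidistribution lemmas in \cite{gt-dist,kl}.

\begin{lemma}\label{expsum}
Let $\bar Q$ be $r$-regular on a vector space $U$, and let $B:W\to U$ be a uniformly random affine map. If $\lambda\in\Pi^*$ does not vanish on $J$, then for any bounded functions $g_z$,
\[
\Big|\mE_B\,e(\lambda(\bar Q\circ B))\prod_{z\in E}g_z(Bz)\Big|\le p^{-r}.
\]
\end{lemma}

\begin{proof}
Let $j$ be the largest $D_i$ for which $\lambda_i$ does not vanish on $J_i$. If $D_i>j$ then $\lambda_i$ is a combination of evaluations at points of $E$, and we absorb its contribution in the $g_z$.

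The polynomials $\binom z\alpha$ with $0\le\alpha_l<p$ and $|\alpha|\le D_i$ form a basis of $\Pi_i$. Those with $\alpha\notin E$ vanish on $E$, and the others are linearly independent on $E$. Hence there are affine forms $\ell_1,\dots,\ell_j$, some possibly constant, whose product $\pi$ vanishes on $E$ and such that the combination $Q=\sum_{D_i=j}\lambda_i(\pi)Q_i$ is nontrivial.

Replace $B$ by $B+\sum_a\ell_au_a$, with $u_1,\dots,u_j$ uniform in $U$, and fix $B$. Each factor $g_z$ is independent of some $u_a$. The phase equals $\tilde Q(u_1,\dots,u_j)$ plus terms each independent of some $u_a$. After $j$ applications of the Cauchy--Schwarz inequality, the average over the $u_a$ is at most $(\mE\,e(\tilde Q))^{1/2^j}\le p^{-r}$.
\end{proof}

\begin{proposition}\label{model}
Let $t\ge\max(L,2)$ and $T\ge t^{O(1)}$. Suppose that $X$ has a $p^{-T}$-model and that $\bar Q=(Q_1,\dots,Q_L)$ is $T$-regular on $X$. Then $Y=\{x\in X:\bar Q(x)=0\}$ has a $p^{-t}$-model, and $\|1_Y\|_{U_k(X)}\ge p^{-L-1}$ for $k\le K$. If $X=V$, the model can be taken to be a uniformly random affine map from some $\mF_p^s$ into $Y$.
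\end{proposition}

\begin{proof}
Let $A_0:U\to X$ be the given model, or the identity if $X=V$. Take $s=t+O(1)$ sufficiently large and put $r=T/2^{K+1}$. For each of the at most $p^L$ combinations $Q$ in the definition of regularity, $\mE\|e(Q\circ A_0)\|_{U_j(U)}^{2^j}\le2p^{-T}$. So $\bar Q\circ A_0$ is $r$-regular on $U$ except with probability at most $2p^{L-T/2}$. Let $A$ be $A_0$ conditioned on this event. Since $|\Pi|\le p^{L(s+1)^K}$, we may assume that $|\Pi|p^{-r}$ and $|\Pi|p^{L-T/2}$ are at most $p^{-s}$.

Fix $A$, and let the $g_\omega$ be bounded functions supported on $Y$. Let $E$ be the standard $k$-cube and put $N_k=|\Pi/J|\le p^{2^kL}$. Expand the indicator of $\bar Q\circ A\circ B=0$ in characters of $\Pi$. The characters trivial on $J$ add up to $N_k$ times the indicator of $AB(E)\subset Y$, and Lemma \ref{expsum} bounds the others. Thus
\[
|\Pi|\,\mE_B1_{AB(W)\subset Y}\prod_{\omega\in E}g_\omega(AB\omega)=N_k\langle g\circ A\rangle_U+O(p^{-s}).
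\]
In the same way, with $E$ empty, $|\Pi|\,\mP_B(AB(W)\subset Y)=1+O(p^{-s})$.

Now let $B$ be uniform among the affine maps with $AB(W)\subset Y$. Its law is invariant under the affine group of $W$, and all but a proportion $O(p^{-s})$ of the $k$-cubes of $W$ are images of the standard cube under this group. Therefore $\mE_B\langle g\circ AB\rangle_W=N_k\langle g\circ A\rangle_U+O(p^{-s})$. Averaging over $A$ and using $N_k\le|\Pi|$,
\[
\mE_{A,B}\langle g\circ AB\rangle_W=N_k\langle g\rangle_X+O(p^{-s}).
\]
Taking $g_\omega=1_Y$ gives $N_k\langle1_Y\rangle_X=1+O(p^{-s})$, and hence the lower bound on $\|1_Y\|_{U_k(X)}$. Since $\langle g\rangle_Y=\langle g\rangle_X/\langle1_Y\rangle_X$, the map $AB$ is an $O(p^{-s})$-model of $Y$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s-main}

\begin{definition}
A nonempty set $X\subset V$ is {\em $t$-flat} if it has a $p^{-t}$-model and if, for all $k\le m$, all $0<\delta\le1$ and all bounded $f$,
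\[
\|f\|_{U_k(X)}\ge\delta+p^{-t}\quad\Longrightarrow\quad\|f\|_{u_k(X)}\ge c_k(\delta)-p^{-t}.
\]
\end{definition}

The space $V$ is $t$-flat for every $t$. By Theorem \ref{prank}, the equations of a variety of rank $\ge T^{O(1)}$ are $T$-regular on $V$. So Theorem \ref{main} is the case $X=V$ of the following statement.

\begin{theorem}\label{sections}
Let $t\ge\max(L,2)$ and $T\ge t^*$. If $X$ is $T$-flat and $\bar Q=(Q_1,\dots,Q_L)$ is $T$-regular on $X$, then $\{x\in X:\bar Q(x)=0\}$ is $t$-flat.
\end{theorem}

Until the proof of this theorem we work under the following hypothesis, where $t\ge2$.
\begin{quote}
$(H)$\quad $X$ is $T$-flat, $Y\subset X$ satisfies $\|1_Y\|_{U_k(X)}\ge p^{-t}$ for all $k\le m$, and $A:W\to Y$ is a $p^{-T}$-model of $Y$.
\end{quote}
It remains true when $t$ is increased. The first step is to find a list of global polynomials which accounts for the correlations on $W$. The decomposition in the proof is that of Tulsiani and Wolf \cite{tw}.

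\begin{lemma}\label{list}
Assume $(H)$ with $T\ge t^*$. Let $1\le d<m$ and let $g$ be a bounded function on $Y$. There is a set $\cL\subset\cP_d(V)$ of size at most $p^{t^*}$ such that the following holds with probability at least $1-p^{-t}$. For every polynomial $S$ of degree $\le d$ on $W$ with $|\mE_W(g\circ A)e(-S)|\ge p^{-t}$, there is $P\in\cL$ with $|\mE_W\,e(S-P\circ A)|\ge p^{-t^*}$.
\end{lemma}

\begin{proof}
Put $k=d+1$, $N=p^{2t+3}$ and $\gamma=p^{-\phi(5t+7)-1}$. If $v$ is bounded and $\|v\|_{U_k(Y)}\ge N^{-2}$, then $\|v1_Y\|_{U_k(X)}\ge p^{-5t-6}$. Since $X$ is $T$-flat and $\|v\|_{u_k(Y)}\ge\|v1_Y\|_{u_k(X)}$, we get
\begin{equation}\label{weak}
\|v\|_{U_k(Y)}\ge N^{-2}\quad\Longrightarrow\quad\|v\|_{u_k(Y)}\ge\gamma.
\end{equation}

Let $\Psi(z)=|z|^2/2$ for $|z|\le N$ and $\Psi(z)=N|z|-N^2/2$ otherwise. Its gradient $\rho(z)$ is the nearest point to $z$ in the disc of radius $N$. Since $\rho$ is $1$-Lipschitz,
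\[
\Psi(z-w)\le\Psi(z)-\operatorname{Re}(\rho(z)\bar w)+|w|^2/2.
\]
Start with $g_1=0$. As long as $u=\rho(g-g_1)$ satisfies $\|u\|_{u_k(Y)}\ge\gamma$, choose $P$ of degree $\le d$ with $\operatorname{Re}\mE_Yu\,e(-P)\ge\gamma$, and add $\gamma e(P)$ to $g_1$. Each step decreases $\mE_Y\Psi(g-g_1)$, initially at most $1/2$, by at least $\gamma^2/2$. So the process stops after at most $\gamma^{-2}$ steps. We obtain $g=g_1+u+g_2$, where
\[
|u|\le N,\qquad\|u/N\|_{U_k(Y)}<N^{-2},\qquad|g_2|\le1+\gamma^{-1},\qquad\mE_Y|g_2|\le\frac1{2N}.
\]
Here we used \eqref{weak} and the inequality $N|z-\rho(z)|\le\Psi(z)$.

The model property and H\"older's inequality give $\mE_A\|u\circ A\|_{U_k(W)}\le2/N$, and \eqref{sampler} gives $\mE_A\mE_W|g_2\circ A|\le1/N$. On a vector space the norm $u_k$ is dominated by $U_k$. By Markov's inequality, $\|(g-g_1)\circ A\|_{u_k(W)}\le p^{-t}/2$ except with probability at most $6p^t/N\le p^{-t}$.

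When this bound holds, any $S$ as in the statement has correlation at least $p^{-t}/2$ with $g_1\circ A$. So it has correlation at least $\gamma p^{-t}/2$ with $e(P\circ A)$ for one of the chosen $P$. Let $\cL$ consist of the polynomials $P-P(0)$.
\end{proof}

Given integers $d_1,\dots,d_n$, put $G=\prod_i\mT_{d_i}$. A tuple $Q=(Q_1,\dots,Q_n)$ on a vector space $U$ is {\em admissible} if $Q_i\in\cP_{d_i}(U)$ for all $i$. For $F:Y\times G\to[-1,1]$ put
\[
\opt(F)=\max_Q\mE_{x\in Y}F(x,Q(x)),\qquad\opt_A(F)=\max_Q\mE_{w\in W}F(Aw,Q(w)),
\]
where $Q$ ranges over the admissible tuples on $V$ and on $W$ respectively. The next proposition is the main step. For $Y=V$, qualitative results of this kind were proved by Hatami and Lovett \cite{hl} using the regularity lemma.

\begin{proposition}\label{transfer}
Assume $(H)$ with $T\ge t^*$. If $n\le t$ and all $d_i<m$, then
\[
\mP_A\big(\opt_A(F)>\opt(F)+p^{-t}\big)\le p^{-t}.
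\]
\end{proposition}

\begin{proof}
We use induction on an upper bound $d<m$ for the $d_i$. If $d=0$ then $G=0$, and the claim follows from \eqref{sampler} and Chebyshev's inequality. Let $d\ge1$, and order the unknowns so that $d_i=d$ exactly for $i\le n'$. Expand
\[
F(x,z)=\sum_{\chi\in\hat G}F_\chi(x)e(-\chi\cdot z),
\]
where each character is represented by an integer vector. The $F_\chi$ are bounded and $|G|\le p^{dt}$. Apply Lemma \ref{list} to each $F_\chi$, with $a=(d+1)t+2$ in place of $t$, and let $\cL$ be the union of the resulting sets. With probability at least $1-p^{-t}/4$ the conclusion of the lemma holds for all $\chi$. Call such $A$ {\em good}.

We claim that there is a family of at most $p^{t^*}$ functions $F'$, independent of $A$, with the following properties.
\begin{enumerate}
\item Each $F'$ has at most $t^*$ unknowns, all of degree $<d$.
\item $\opt(F')\le\opt(F)$ for each $F'$.
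\item For every good $A$ some $F'$ satisfies $\opt_A(F')\ge\opt_A(F)-p^{-t}/4$.
\end{enumerate}
The proposition follows from the claim. Indeed, apply the induction hypothesis to every $F'$, with a sufficiently large $t^*$ in place of $t$, and take a union bound.

To prove the claim, fix a good $A$ and a tuple $Q$ on $W$ which attains $\opt_A(F)$. Call $\chi$ {\em large} if $|\mE_W(F_\chi\circ A)e(-\chi\cdot Q)|\ge p^{-a}$. The terms of $\opt_A(F)$ coming from the other characters have total absolute value at most $p^{-t}/4$.

Let $\bar\chi\in\mF_p^{n'}$ be the reduction of the first $n'$ coordinates of $\chi$. Choose large $\chi_1,\dots,\chi_l$ such that the $\bar\chi_i$ form a basis of the span of $\{\bar\chi:\chi\text{ large}\}$. Complete them to a basis of $\mF_p^{n'}$ by standard basis vectors. After reordering we may assume that these have indices $l+1,\dots,n'$. The map
\[
z\mapsto(\chi_1\cdot z,\dots,\chi_l\cdot z,z_{l+1},\dots,z_n)
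\]
is an automorphism of $G$, and it permutes the admissible tuples on any vector space. We make this change of coordinates, which affects neither $\opt$ nor $\opt_A$.

In the new coordinates every large character is trivial on the subgroup
\[
G_0=\{z:\ z_i\in\mF_p\text{ for }l<i\le n',\ z_i=0\text{ otherwise}\}.
\]
Moreover, since $A$ is good, Proposition \ref{template} gives
\begin{equation}\label{subst}
Q_i=P_i\circ A+\Gamma_i(R^i),\qquad i\le l.
\end{equation}
Here $P_i\in\cL$, the template $\Gamma_i$ belongs to a fixed set of size at most $p^{t^*}$, and $R^i$ is a tuple of at most $t^*$ polynomials on $W$, admissible for the degrees of $\Gamma_i$.

Put $\bar F(x,z)=\mE_{u\in G_0}F(x,z+u)$. This averaging removes only characters which are not large, so
\begin{equation}\label{average}
\mE_w\bar F(Aw,Q(w))\ge\opt_A(F)-p^{-t}/4.
\end{equation}
Constants are admissible, so $\opt(\bar F)\le\opt(F)$. For $l<i\le n'$ the function $\bar F$ depends on $z_i$ only through $pz_i\in\mT_{d-p+1}$. We can therefore define $F'$ by
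\begin{multline*}
F'\big(x;\ y^1,\dots,y^l,\ pz_{l+1},\dots,pz_{n'},\ z_{n'+1},\dots,z_n\big)\\
=\bar F\big(x;\ P_1(x)+\Gamma_1(y^1),\dots,P_l(x)+\Gamma_l(y^l),\ z_{l+1},\dots,z_n\big).
\end{multline*}
Property (1) is clear, and (3) follows from \eqref{subst} and \eqref{average}. Given an admissible tuple for $F'$ on $V$, we obtain one for $\bar F$ with the same value by applying the templates, adding the $P_i$, and choosing $p$-th roots by \eqref{roots}. This proves (2).

Finally, $F'$ is determined by the reordering, by $l$, and by the $\chi_i$, $P_i$ and $\Gamma_i$. These range over a set of size at most $p^{t^*}$ which does not depend on $A$.
\end{proof}

\begin{corollary}\label{u-transfer}
Assume $(H)$ with $T\ge t^*$. For $k\le m$ and bounded $f$ on $Y$,
\[
\mP_A\big(\|f\circ A\|_{u_k(W)}>\|f\|_{u_k(Y)}+p^{-t}\big)\le p^{-t}.
\]
\end{corollary}

\begin{proof}
Let $\zeta$ range over a $p^{-t}/2$-net of size $O(p^t)$ in the unit circle. Apply Proposition \ref{transfer}, with $2t+O(1)$ in place of $t$, to each of the functions $F(x,z)=\operatorname{Re}(\zeta f(x)e(-z))$, with one unknown of degree $k-1$.
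\end{proof}

\begin{proof}[Proof of Theorem \ref{sections}]
Let $Y$ be the zero set, and put $t'=2^mt+2$. By Proposition \ref{model}, $Y$ has a model $A$ for which Corollary \ref{u-transfer} applies with $t'$ in place of $t$. We may assume that $A$ is a $p^{-t'}$-model. Let $f$ be bounded with $\|f\|_{U_k(Y)}\ge\delta+p^{-t}$. Then
\[
\mE_A\|f\circ A\|_{U_k(W)}^{2^k}\ge\delta^{2^k}+p^{-2^kt}-p^{-t'}\ge\delta^{2^k}+3p^{-t'}.
\]
So with probability at least $3p^{-t'}$ we have $\|f\circ A\|_{U_k(W)}\ge\delta$, and therefore $\|f\circ A\|_{u_k(W)}\ge c_k(\delta)$. By Corollary \ref{u-transfer}, $\|f\|_{u_k(Y)}\ge c_k(\delta)-p^{-t'}$.
\end{proof}

\section{Splining and extension on high rank varieties}

\begin{proof}[Proof of Theorem \ref{spline}]
We use the previous sections with $m+1$ in place of $m$. Since $p\ge m+1$, all bounds are polynomial. The variety $Y=X\times H^*\subset V\times H^*$ has the same codimension and rank as $X$. Take $t=\log_p(8/\delta a)+L+1$. By Proposition \ref{model}, Corollary \ref{u-transfer} applies to a uniformly random affine map $A=(A_1,A_2):W\to Y$. The maps $A_1$ and $A_2$ are independent, and $A_2$ is uniform. Put $g(x,y)=e(y\cdot f(x))$.

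The indicator of $f_m=0$ equals $\mE_{y\in H^*}e(y\cdot f_m)$, which is an average of products of bounded functions of the vertices. So by the model property, with probability at least $\delta/2$ the function $(f\circ A_1)_m$ vanishes on a proportion $\ge\delta$ of the cubes of $W$. For such $A_1$ there is a polynomial $P_W:W\to H$ of degree $<m$ with
\[
\mE_{A_2}\mE_w\,g(Aw)\,e(-A_2w\cdot P_W(w))=\mP_w\big(f(A_1w)=P_W(w)\big)\ge a.
\]
Hence $\|g\circ A\|_{u_{m+1}(W)}\ge a/2$ with probability at least $\delta a/4$. By Corollary \ref{u-transfer}, $\|g\|_{u_{m+1}(Y)}\ge a/4$. Since $m<p$, there is thus a classical polynomial $S(x,y)$ of degree $\le m$ such that
\[
\mE_{x\in X}|b_S(x)|\ge a/4,\qquad\text{where }b_S(x)=\mE_y\,e(y\cdot f(x)-S(x,y)).
\]

We now lower the degree of $S$ in $y$. Suppose that it is at most $j$, where $2\le j\le m$. The vectors $(c,c^j)$, $c\in\mF_p$, span $\mF_p^2$. So there are $c_1,\dots,c_n\in\mF_p$, $n\le2p$, with $\sum c_i=1$ and $\sum c_i^j=0$. For any $y_1,\dots,y_n\in H^*$, the polynomial $S'(x,y)=\sum_iS(x,y_i+c_iy)$ has total degree $\le m$ and degree $<j$ in $y$. Moreover
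\[
b_S(x)^n=\mE_{y_1,\dots,y_n}\,e\Big(\sum_iy_i\cdot f(x)\Big)b_{S'}(x).
\]
By convexity some choice of the $y_i$ gives $\mE_X|b_{S'}|\ge(\mE_X|b_S|)^{2p}$.

After $m-1$ steps we reach $S=S_0(x)+y\cdot P(x)$, where $P:V\to H$ has degree $<m$. For this $S$, the function $|b_S|$ is the indicator of the set where $f=P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{extension}]
First let $H=\mT$. Put $\eta=p^{-t}$ with $t=O(L+1)$ sufficiently large, and let $A$ be an $\eta$-model of $X$ to which Corollary \ref{u-transfer} applies. Every $f\circ A$ is a polynomial of degree $<m$. So there is $P$ of degree $<m$ on $V$ such that $g=f-P$ satisfies $|\mE_Xe(g)|\ge1-\eta$. Hence
\[
\mE_A\mE_{w,w'}e(g(Aw)-g(Aw'))\ge1-3\eta.
\]
These differences lie in the finite group $\mT_{m-1}$, so they vanish with probability $1-O(\eta)$. The indicator of $g(x)=g(x')$ is the average of $\xi(g(x))\xi(g(x'))$ over independent random signs $\xi$. By the model property, $g(x)=g(x')$ for a proportion $1-O(\eta)$ of the pairs in $X^2$. After changing $P$ by a constant, $g$ is nonzero at only $O(\eta)|V|$ points.

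Fix $x\in X$. The condition $(x|\bar h)\in C_m(X)$ is a system of equations in $\bar h$ whose degrees add up to at most $2^mDL$, and $\bar h=0$ is a solution. By Warning's second theorem the solutions have density at least $p^{-2^mDL}$ in $V^m$. The $\bar h$ for which $g(x+\omega\cdot\bar h)\ne0$ for some $\omega\ne0$ have density $O(\eta)$. So for some cube in $C_m(X)$ based at $x$, the function $g$ vanishes at all vertices with $\omega\ne0$. Since $g_m=0$, we get $g(x)=0$.

For general $H$, let $M(X)$ be the free abelian group on $X$ modulo the alternating sums over $C_m(X)$. The functions in question are the homomorphisms $M(X)\to H$. The case $H=\mT$ shows that $M(X)\to M(V)$ is injective, and this settles the case of divisible $H$. Fix $x_0\in X$. Each of the two groups is the direct sum of $\mZ x_0$ and the subgroup where the coefficients add up to zero. If $p\ge m$ then $\mT_{m-1}=\mF_p$, so this subgroup is killed by $p$. Then the injection splits, and every $H$ is allowed.
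\end{proof}

\section{Proof of Theorem \ref{regularity}}

We regularize the polynomials of each degree only relative to those of lower degree. This idea is due to Lampert and Ziegler \cite{lz}, who proved results analogous to Lemmas \ref{vanishing} and \ref{relative} in high characteristic by a different method.

Put $d=D=m-1$ and $\kappa=c_m(\ep/2)/2\le\ep/4$. Let $t_d=\kappa^{-3}+O(1)$ be a sufficiently large integer. For $j=d,\dots,1$ put
\[
r_j=t_j^*,\qquad t_{j-1}=r_j^*,
\]
with sufficiently many iterations each time. Then $t_0\le(1/c_m(\ep/2))^*$.

A {\em tower} consists of families $\cQ_1,\dots,\cQ_d$, where $\cQ_j$ has at most $t_j$ members, all polynomials of degree $\le j$ on $V$. Put $X_0=V$ and let $X_j$ be the zero set of $\cQ_j$ in $X_{j-1}$. We require that the members of $\cQ_j$ take values in $\mF_p$ on $X_{j-1}$, and that the {\em cell} $X_d$ be nonempty. Level $j$ is {\em regular} if $\cQ_j$, with all degree bounds equal to $j$, is $r_j$-regular on $X_{j-1}$. By Theorem \ref{sections} and induction,
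\begin{equation}\label{towerflat}
\text{if the levels $1,\dots,j$ are regular, then $X_j$ is $t_j^2$-flat.}
\end{equation}

We need the following observation: if $P$ has degree $\le d$, then the indicator of $P=0$ is a classical polynomial of degree $O(1)$. We may assume that $P$ has a zero. By \eqref{monomials} we can then write $P=N(|x_1|,\dots,|x_n|)/p^d$, where $N$ has nonnegative integer coefficients and degree $\le d$. By Lucas's theorem, $P=0$ if and only if $\binom N{p^i}\equiv0\pmod p$ for all $0\le i<d$. Each $\binom N{p^i}$ is an integer combination of the $\binom x\alpha$ with $|\alpha|\le dp^i$, so it reduces to a classical polynomial of degree $\le dp^i$.

\begin{lemma}\label{vanishing}
Suppose that the levels $1,\dots,j$ are regular. Let $F$ be a classical polynomial on $V$ of degree $\le k\le t_j$, which is nonzero on a proportion $\theta\le p^{-k}/2$ of $X_j$. Then $F$ vanishes on $X_j$.
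\end{lemma}

\begin{proof}
On a vector space, a nonzero classical polynomial of degree $\le k$ is nonzero on a proportion at least $p^{-k}$ of the points. This settles $j=0$.

For $j\ge1$ let $A$ be an $\eta$-model of $X_j$, where $\eta=p^{-t_j^2}$. Let $\theta_A$ be the density of the support of $F\circ A$. Then $\theta_A^2\ge p^{-k}\theta_A$. Averaging over $A$ gives $\theta^2+\eta\ge p^{-k}(\theta-\eta)$, so $\theta\le4p^{t_j-t_j^2}$. Multiply $F$ by the indicator of $\cQ_j=0$. The product has degree $O(t_j)\le t_{j-1}$ and is nonzero on a proportion at most $\theta$ of $X_{j-1}$. Since $t_j$ is large, the induction hypothesis applies to it.
\end{proof}

\begin{lemma}\label{relative}
Let $j$ be the lowest level which is not regular. Then some nontrivial $\mF_p$-linear combination $Q$ of $\cQ_j$ coincides on $X_{j-1}$ with a function of $r_j^{O(1)}$ polynomials of degree $\le j-1$ on $V$.
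\end{lemma}

\begin{proof}
Choose $Q$ with $\|e(Q)\|_{U_j(X_{j-1})}>p^{-r_j}$, and regard it as an integer combination of $\cQ_j$ defined on $V$. Let $A$ be the model of $X_{j-1}$ given by \eqref{towerflat}. With probability at least $p^{-O(r_j)}$ we have $\|e(Q\circ A)\|_{U_j(W)}\ge p^{-r_j-1}$. By Proposition \ref{template} there is a single template $\Gamma$ of degree $j$, in $r_j^{O(1)}$ variables, which represents $Q\circ A$ with probability at least $p^{-r_j^{O(1)}}$.

Let $F(x,y)$ be the indicator of $Q(x)=\Gamma(y)$. Then $\opt_A(F)=1$ with at least this probability. Proposition \ref{transfer}, with $X=Y=X_{j-1}$, gives $\opt(F)\ge1-p^{-r_j}$. So for some admissible tuple $R$ on $V$, the polynomial $Q-\Gamma(R)$ of degree $\le j$ is nonzero on a proportion at most $p^{-r_j}$ of $X_{j-1}$. Apply Lemma \ref{vanishing} to the indicator of its support.
\end{proof}

We use two operations on towers.

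{\em Splitting at level $j$} by a polynomial $R$ of degree $\le j$. For each value $b$ of $R$ on the cell we form a new tower, by adjoining $p^i(R-b)$ to $\cQ_{j-i}$ for $0\le i<j$. By \eqref{roots} the degree bounds are respected and $p^j(R-b)=0$, so the condition on values holds. The new cells partition the old one.

{\em Elimination} at the lowest irregular level $j$. We split at level $j-1$ by each of the polynomials in Lemma \ref{relative}; for $j=1$ no splitting is needed. In each resulting tower $Q$ is constant on $X_{j-1}$ and zero on the cell, so it vanishes on $X_{j-1}$. We delete from $\cQ_j$ a member which occurs in $Q$ with nonzero coefficient. This changes none of the sets $X_i$.

\begin{proof}[Proof of Theorem \ref{regularity}]
Start with the empty tower and proceed in rounds. At the beginning of a round all towers are regular at every level. If the cells with $\|f-\mE_Xf\|_{U_m(X)}>\ep$ cover at most $\ep|V|$ points, we stop. Otherwise, by \eqref{towerflat}, for each such cell $X$ there is $P$ of degree $\le d$ with
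\[
|\mE_X(f-\mE_Xf)e(-P)|\ge\kappa.
\]
Split its tower at level $d$ by $P$. Then perform eliminations until all towers are regular.

Consider the mean square of the conditional expectation of $f$ on the partition into cells. It lies in $[0,1]$ and does not decrease under refinement. By Cauchy--Schwarz it grows by at least $\ep\kappa^2$ in each round. So there are at most $t_d$ rounds.

It remains to check that the eliminations terminate and that the bounds $|\cQ_j|\le t_j$ are never violated. Follow one branch of the process, and let $N_j$ be the total number of polynomials adjoined at level $j$ so far. Then $N_d\le t_d$, and there have been at most $N_j$ eliminations at level $j$. A polynomial adjoined at level $j-1$ is either $p$ times one adjoined at level $j$, or comes from an elimination at level $j$. By downward induction,
\[
N_{j-1}\le N_j\big(1+r_j^{O(1)}\big)\le t_{j-1}.
\]
So the process terminates,and every final cell is the zero set of at most $\sum_{j\ge1}t_j\le(1/c_m(\ep/2))^*$ polynomials. By \eqref{towerflat} it satisfies \eqref{inv}.
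\end{proof}

\appendix
\section{Symmetric forms of low rank are built from few symmetric forms}

We prove Proposition \ref{symmetric}. Related manipulations of such decompositions appear in \cite{m-u56}. A {\em product} means a product of at least two multilinear forms on the blocks of a partition of the variables. A {\em contraction} of a form is obtained by substituting fixed vectors for some of its variables. Contractions of symmetric forms are symmetric.

\begin{lemma}\label{symfactors}
The form $\tau$ is a sum of $r^{O(1)}$ products all of whose factors are symmetric.
\end{lemma}

\begin{proof}
Start from a sum of $r$ products. We treat the nonempty proper subsets $I\subset[d]$ in order of decreasing size, ensuring that all factors on the subsets already treated are symmetric. Suppose that there are $s$ products when we reach $I$. Write
\[
\tau=\sum_{i=1}^n\sigma_i(h_I)\rho_i(h_{I^c})+\tau',
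\]
where $\tau'$ is the sum of the products not having $I$ as a block. By discarding some $\rho_i$ and changing the $\sigma_i$, we may assume that the $\rho_i$ are linearly independent. Choose $a_1,\dots,a_n$ such that the matrix $(\rho_i(a_l))$ is invertible. Then each $\sigma_i$ is a linear combination of the forms $(\tau-\tau')(h_I,a_l)$.

The contractions of $\tau$ are symmetric. If a product in $\tau'$ has a block strictly containing $I$, then this block has been treated, and the contraction is symmetric. Any other product in $\tau'$ contracts to a product of forms on proper subsets of $I$. Thus $\sigma_i$ is a symmetric form plus at most $s^2$ such products. Substituting, we obtain at most $3s^3$ products, and the new factors which may fail to be symmetric lie on subsets not yet treated. There are fewer than $2^d$ steps.
\end{proof}

Say that a family of symmetric forms of orders $1,\dots,d-1$ {\em generates} $\tau$ if $\tau$ is a linear combination of the values of its monomials on $[d]$. Say that it is {\em free} if, for every $k\le d$, the values of its monomials on $[k]$ are linearly independent.

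\begin{lemma}\label{free}
The form $\tau$ is generated by a free family of size $r^{O(1)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{symfactors} there is a generating family of size $M_0\le r^{O(1)}$. Suppose that the current family is not free, and take a nontrivial relation on $[k]$ with $k$ minimal. Let $I$ be a block of maximal size $w$ among the monomials which occur. The relation has the form
\[
\sum_{w_i=w}\sigma_i(h_I)\rho_i(h_{[k]\setminus I})+\tau'=0,
\]
where no monomial of $\tau'$ has a block containing $I$. By the minimality of $k$, some $\rho_i$ is a nonzero form, or a nonzero scalar if $I=[k]$. Substitute vectors $a$ with $\rho_i(a)\ne0$.

This expresses $\sigma_i$ as a linear combination of the other members of order $w$ and of products. The factors of these products have order $<w$, and each is a member or a contraction of a member with some of the vectors in $a$. Delete $\sigma_i$, and adjoin all such contractions of orders $1,\dots,w-1$. The new family still generates $\tau$.

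Let $N_j$ be the total number of members of order $>j$ which have appeared, so $N_{d-1}=0$. Members of order $j$ are created only when a member of larger order is deleted. This happens at most $N_j$ times, and each time at most $2^dN_j$ of them are created. Hence $N_{j-1}\le N_j+M_0+2^dN_j^2$. It follows that $N_0\le r^{O(1)}$, and that the process stops.
\end{proof}

\begin{proof}[Proof of Proposition \ref{symmetric}]
Expand $\tau$ in the monomials of a free generating family. The expansion is unique and $\tau$ is symmetric, so the coefficients are constant on the orbits of the symmetric group. The orbit sums are exactly the forms $\sigma^{[\beta]}$.
\end{proof}

\end{document}
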